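# Exact sampling of the matrix generalized inverse Gaussian distribution in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix generalized inverse Gaussian (MGIG) distribution is the conditional posterior law of the response precision matrix in Bayesian partial Gaussian graphical models, and its direct simulation has remained an open problem. We give an exact sampler, valid for every real order and all positive definite parameters, whose expected cost is bounded by a polynomial in the dimension $d$ alone. It rests on a representation by Gaussian variables and a one-dimensional particle system that is both log-concave and Pfaffian. The degree of the polynomial is large. When the order is at least $d$, as is usual in posterior computations, a second exact sampler costs $O(d^5\ln 2d)$ uniformly in the parameters, and is nearly cubic under a natural scaling. We deduce exact Gibbs updates for partial graphical models and a deterministic approximation scheme for Herz's Bessel function of matrix argument.

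## 1. Introduction and Motivations

Our subject is the simulation of a random precision matrix. In the partial Gaussian graphical model (PGGM) of Sohn and Kim [26] and Yuan and Zhang [27], responses $\mathbb Y\in\mathbb R^{n\times q}$ and predictors $\mathbb X\in\mathbb R^{n\times p}$ are related by
$$
\mathbb Y\mid \mathbb X,\Delta,\Omega_y\ \sim\ \mathcal{MN}_{n\times q}(-\mathbb X\Delta^t\Omega_y^{-1},\,I_n,\,\Omega_y^{-1}),
$$
where $\Delta$ holds the direct links between predictors and responses. The log-likelihood contains a term linear in $\Omega_y$ and a term linear in $\Omega_y^{-1}$. Under a Wishart prior, the conditional posterior of $\Omega_y$ is therefore an MGIG distribution. This family goes back to Barndorff-Nielsen *et al.* [2], and its normalizing constant is the Bessel function of Herz [16]. It also appears in Bayesian matrix factorization [11], in mixtures of skewed distributions [10] and in Markov blanket estimation [17].

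Okome Obiang, Jézéquel and Proïa [22] developed spike-and-slab Gibbs samplers for the PGGM. Lacking a generator, they replaced each MGIG draw by the mode of its distribution, and listed this among the weaknesses of their method. Several substitutes exist. Fazayeli and Banerjee [11] use importance sampling, and Fang *et al.* [10] treat a matrix parameter of rank one. Kaufmann *et al.* [17] truncate the Wishart continued fraction of Bernadac [3]. The closest work is that of Hamura, Irie and Sugasawa [15]. They construct an inner Gibbs sampler, prove that a Wishart proposal can have a vanishing acceptance rate, and record that no direct method is known beyond rank one.

General tools do not settle the question. For an order $\nu$ with $|\nu|\ge (d+1)/2$, the matrix or its inverse has a log-concave density, so that approximate sampling is possible with the methods of [19]. For smaller $|\nu|$, neither density is log-concave. The continued fraction requires a Wishart law with $2|\nu|$ degrees of freedom, and there is none when $2|\nu|$ is a non-integer below $d-1$. Finally, the parameters may be arbitrarily ill-conditioned, and they change at each iteration of a Gibbs sampler. Uniformly fast generators are available for $d=1$ [8], but we know of no exact sampler with polynomial cost in general dimension.

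We show that one exists for the whole family. Section 2 contains this result and its three ingredients. Section 3 gives a much faster algorithm for $|\nu|\ge d$, and Section 4 returns to graphical models. The proofs are gathered in Section 5. We first fix the definitions. The cone of positive definite matrices is $\mathbb S_{++}^d$, and $\preceq$ is the Loewner order.

**Definition 1.1 (Generalized inverse Gaussian).** For $\nu\in\mathbb R$ and $A,B\in\mathbb S^d_{++}$, the distribution $\mathcal{MGIG}_d(\nu,A,B)$ has density
$$
p(X)=\frac{|X|^{\nu-\frac{d+1}2}}{\mathcal K_d(\nu,A,B)}\exp\Big(-\frac12\operatorname{tr}(AX^{-1}+BX)\Big),\qquad X\in\mathbb S^d_{++}.
$$
We write $\mathcal{GIG}(\nu,a,b)$ when $d=1$. The square roots of the eigenvalues of $AB$ are denoted by $\theta_1\ge\dots\ge\theta_d>0$.

**Definition 1.2 (Wishart).** For real $k>d-1$, the distribution $\mathcal W_d(k,V)$ has density proportional to $|X|^{(k-d-1)/2}\exp(-\frac12\operatorname{tr}V^{-1}X)$.

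**Definition 1.3 (Exact sampler).** An exact sampler stops almost surely and returns a variable having precisely the target law. Costs are counted in the real-number model customary for variate generation [7]. An arithmetic operation, a comparison, an evaluation of $\exp$, $\ln$ or $\sqrt{\cdot}$, and a uniform variate each cost one unit. One spectral decomposition, used to diagonalize the parameters, is charged $O(d^3)$.

Gaussian, Gamma and $\mathcal{GIG}$ variates have bounded expected cost, uniformly in their parameters [7, 8]. A Wishart matrix thus costs $O(d^3)$. All constants hidden in $O(\cdot)$ are universal.

If $X\sim\mathcal{MGIG}_d(\nu,A,B)$ and $L$ is invertible, then
$$
X^{-1}\sim\mathcal{MGIG}_d(-\nu,B,A),\qquad LXL^t\sim\mathcal{MGIG}_d(\nu,\,LAL^t,\,L^{-t}BL^{-1}).\tag{1.1}
$$
We may therefore assume that $\nu\ge0$, and that $A=\operatorname{diag}(a_j)$ and $B=\operatorname{diag}(b_j)$ for any positive numbers with $a_jb_j=\theta_j^2$.

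## 2. The general setting

Here is our main result.

**Proposition 2.1.** *There is an exact sampler for $\mathcal{MGIG}_d(\nu,A,B)$, valid for all $\nu\in\mathbb R$ and all $A,B\in\mathbb S^d_{++}$, whose expected cost is bounded by a polynomial in $d$ that does not depend on $\nu$, $A$ or $B$. The bound $O(d^{42}\ln 2d)$ holds.*

*Proof.* See Section 5.5. ∎

The first ingredient reduces the problem to particles on a line. Take $\nu\ge0$, $A=\operatorname{diag}(\theta_j^2)$ and $B=I_d$. Put
$$
S=\sum_{j=1}^d\theta_j^2+d\,(2\nu+d+1)^2,
$$
choose an integer $N\ge4S$, and let $m=N+2\nu\le 2N$. Consider the convex potential
$$
U(t)=-\Big(\nu+\frac12\Big)t+\frac{e^t}{2m}+\frac12\sum_{j=1}^d\ln(e^t+\theta_j^2)
$$
and the probability density, which we call the *gas*,
$$
\Pi(z)\ \propto\ \prod_{i<j}(e^{z_j}-e^{z_i})\prod_{i=1}^Ne^{-U(z_i)},\qquad z_1<\dots<z_N.\tag{2.1}
$$

**Proposition 2.2.** *Let $z\sim\Pi$. Given $z$, let $G\in\mathbb R^{d\times N}$ have independent entries $G_{ji}\sim\mathcal N(0,(e^{z_i}+\theta_j^2)^{-1})$. Accept $X=(GG^t)^{-1}$ with probability*
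$$
\exp\Big(-\frac12\operatorname{tr}X\Big)\,\Big|I_d+\frac Xm\Big|^{m/2}\le1 .
$$
*Conditionally on acceptance, $X\sim\mathcal{MGIG}_d(\nu,A,I_d)$. The probability of acceptance is at least $e^{-2S/N}$.*

*Proof.* See Section 5.2. ∎

**Remark 2.1.** Since $\ln(e^y-e^x)=y+\ln(1-e^{x-y})$ is concave on $\{x<y\}$, the gas is log-concave for every order, including those for which the MGIG density is not. The Gaussian integration behind Proposition 2.2 is a classical device of random matrix dualities, see [13, 14]. Its use here was suggested by the description of invariant matrix laws as Gaussian mixtures [1, 23].

**Proposition 2.3.** *The gas (2.1) has an exact sampler of expected cost $O(N^6\ln N)$, however small the $\theta_j$ are.*

*Proof.* See Section 5.3. ∎

Pfaffian processes on a finite set are sampled exactly by Edelman *et al.* [9]. The additional difficulty here is that the particles are continuous and may be spread over arbitrarily distant scales.

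The number of particles grows with $\nu$ and $\theta_1$. The last ingredient removes this dependence by eliminating one coordinate at a time. We use the *balanced form*
$$
b_j=\nu+\sqrt{\nu^2+\theta_j^2},\qquad a_j=b_j-2\nu .
$$
Let $A'$ and $B'$ be $A$ and $B$ without their first row and column, and define
$$
C=\frac{A'}{b_1},\qquad D=C(I+C)^{-1},\qquad \tau=\operatorname{tr}D,\qquad \Phi(M)=\ln|M+C|-\ln|M| .
$$

**Proposition 2.4.** *Suppose that $d\ge2$, $\nu\ge0$ and $b_1\ge2(d+1)$ in the balanced form. Draw independently*
$$
x\sim\mathcal{GIG}\Big(\nu-\frac{d-1-\tau}2,\,a_1,\,b_1\Big),\qquad X'\sim\mathcal{MGIG}_{d-1}(\nu,\,A',\,B'-D),
$$
*and accept the pair with probability $e^{-h/2}$, where*
$$
h=\Phi(xX')-\Phi(I)+\tau\ln x+\operatorname{tr}D(X'-I)\ \ge0 .
$$
*Then draw $v\sim\mathcal N_{d-1}(0,(b_1X'+A'/x)^{-1})$. Conditionally on acceptance,*
$$
X=\begin{pmatrix}x+v^tX'v&v^tX'\\X'v&X'\end{pmatrix}\sim\mathcal{MGIG}_d(\nu,A,B).\tag{2.2}
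$$
*The probability of acceptance is at least $\exp(-3d^2/b_1)$.*

*Proof.* See Section 5.4. ∎

The same construction evaluates the normalizing constant, for which the usual tool is a Laplace approximation [6].

**Corollary 2.1.** *For $0<\varepsilon\le1$, a deterministic algorithm computes $\mathcal K_d(\nu,A,B)$ within a factor $e^{2\varepsilon}$. It uses $(2d/\varepsilon)^{O(1)}$ operations and evaluations of scalar Gamma and Bessel functions, uniformly in $\nu$, $A$ and $B$.*

*Proof.* See Section 5.5. ∎

## 3. The large-order setting

Assume now that $\nu\ge d$. The case $\nu\le-d$ follows by inversion. Let $P_k\sim\mathcal W_d(2\nu,B^{-1})$ and $Q_k\sim\mathcal W_d(2\nu,A^{-1})$ all be independent, and define the increasing maps
$$
\Psi_k(X)=P_k+(Q_k+X^{-1})^{-1},\qquad H_k(X)=\big(Q_0+[\Psi_1\circ\dots\circ\Psi_k(X)]^{-1}\big)^{-1}.
$$
With $\Psi_k(0)=P_k$ and $\Psi_k(\infty)=P_k+Q_k^{-1}$, every value of $H_k$ lies between $R_k^-=H_k(0)$ and $R_k^+=H_k(\infty)$. Let $w$ be the density of $\mathcal W_d(2\nu,B^{-1})$, extended by zero outside the cone. Below, $W$ always denotes a fresh draw from $w$.

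1. Find the first $T\in\{1,2,4,\dots\}$ such that $\operatorname{tr}B(R_T^+-R_T^-)\le1$, and set $\rho=\exp(-\frac12\operatorname{tr}B(R_T^+-R_T^-))$.
2. With probability $\rho$, return $R_T^++W$.
3. Otherwise, obtain $X_0$ from an independent run of the algorithm and set $R=H_T(X_0)$. Propose matrices $X=R+W$, accept each with probability $1-\rho\,w(X-R_T^+)/w(X-R)$, and return the first one accepted.

**Proposition 3.1.** *For $|\nu|\ge d$, this is an exact sampler for $\mathcal{MGIG}_d(\nu,A,B)$, with expected cost*
$$
O\Big(d^3\Big(1+\frac{\theta_1}{|\nu|}\Big)\ln(2+|\nu|+\theta_1)\Big).
$$
*Combined with Proposition 2.4, it gives an exact sampler of expected cost $O(d^5\ln2d)$, uniformly in $|\nu|\ge d$, $A$ and $B$.*

*Proof.* See Section 5.6. ∎

**Remark 3.1.** The continued fraction is Bernadac's [3], and contraction estimates for such Riccati maps are classical [4]. Steps 2 and 3 are a multigamma coupler [21] within coupling from the past [25], in the spirit of the scalar algorithm of Fill and Huber [12]. What we add is a minorization that turns the matrix continued fraction into a finite exact algorithm, and the cost bounds. The algorithm has no tuning parameter.

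## 4. The partial graphical setting

In the three hierarchical models of [22], the conditional posterior of $\Omega_y$ is $\mathcal{MGIG}_q(\nu,A,B)$ with
$$
\nu=\frac{n-s+u}2,\qquad A=\Delta(\mathbb X^t\mathbb X+D_\lambda^{-1})\Delta^t,\qquad B=\mathbb Y^t\mathbb Y+V^{-1}.
$$
Here $s$ is the number of non-zero columns of $\Delta$, $\mathcal W_q(u,V)$ is the prior on $\Omega_y$, and $D_\lambda$ is the diagonal matrix of shrinkage factors. The matrix $A$ may be singular. Small and negative orders do occur: in the real data analysis of [22], $q=4$ and $\nu=(29-s)/2$, with groups of 15 to 74 predictors.

**Corollary 4.1.** *Once $A$ and $B$ are formed, $\Omega_y$ can be drawn exactly from its conditional posterior at an expected cost polynomial in $q$, for all data and every state at which this posterior is proper. If $n-s+u\ge2q$, both bounds of Proposition 3.1 hold with $d=q$.*

*Proof.* Only a singular $A$ needs attention, and we use a known reduction [5, 15]. By a congruence, assume that $B=I_q$ and $A=\operatorname{diag}(A_1,0)$ with $A_1\in\mathbb S_{++}^r$. Write $\Omega_y$ in the block form (2.2), with $x$ of size $r\times r$, $X'$ of size $(q-r)\times(q-r)$ and $v$ of size $(q-r)\times r$. The Jacobian is $|X'|^r$. The density factorizes into
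$$
x\sim\mathcal{MGIG}_r\Big(\nu-\frac{q-r}2,A_1,I_r\Big),\qquad X'\sim\mathcal W_{q-r}(2\nu,I),
$$
with $x$ independent of $(X',v)$, and with the columns of $v$ independent $\mathcal N(0,X'^{-1})$ given $X'$. It is proper exactly when $2\nu>q-r-1$. If $\nu\ge q$, the order of $x$ is at least $\max(r,\nu/2)$. Propositions 2.1 and 3.1 now apply to $x$. ∎

For instance, suppose that $n\ge4q$, $s\le n/2$ and $u\le n$, and that $\|A\|,\|B\|\le cn$ for a fixed $c$. An exact draw then costs a constant times $q^3\ln n$ operations.

**Remark 4.1.** With the column-wise prior of [22], one could avoid the MGIG step by updating $\Omega_y$ given the regression coefficients $-\Delta^t\Omega_y^{-1}$, since that conditional is Wishart. This reparametrization does not preserve zeros placed on individual entries of $\Delta$. For any prior on $\Delta$ independent of $\Omega_y$, the conditional law given $\Delta$ is $\mathcal{MGIG}_q(\frac{n+u}2,\Delta\mathbb X^t\mathbb X\Delta^t,B)$. Corollary 4.1 applies to it with $s$ replaced by $0$.

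## 5. Exactness and running times

We use two facts about rejection sampling throughout. If a proposal is accepted with probability $e^{-h/2}$, the overall acceptance probability is at least $e^{-\mathbb E h/2}$, by Jensen's inequality. By Wald's identity, the expected cost is that of one trial divided by the acceptance probability.

### 5.1. Preliminary moment bounds

Let $p$ be a smooth density on $\mathbb S^d_{++}$ that vanishes to infinite order at the boundary. For a vector field $\xi$, integration by parts gives
$$
\mathbb E[\operatorname{div}\xi+\partial_\xi\ln p]=0,\tag{5.1}
$$
provided that $\xi$ and both terms are integrable. For symmetric $E$, the fields $XEX$ and $EX+XE$ have divergences $(d+1)\operatorname{tr}(EX)$ and $(d+1)\operatorname{tr}E$. If $X\sim\mathcal{MGIG}_d(\nu,A,B)$ with $\nu\in\mathbb R$ and $A,B$ diagonal, this yields
$$
\mathbb E[XBX]=A+(2\nu+d+1)\,\mathbb E X,\qquad b_j\,\mathbb EX_{jj}-a_j\,\mathbb E(X^{-1})_{jj}=2\nu.\tag{5.2}
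$$
Since $(XBX)_{jj}\ge b_jX_{jj}^2$, the number $y=b_j\mathbb EX_{jj}$ satisfies $y^2\le a_jb_j+(2\nu+d+1)y$. Put $\beta_j=\nu+\sqrt{\nu^2+a_jb_j}$. Its derivative in $\nu$ lies in $(0,2)$, so solving the quadratic inequality gives
$$
b_j\,\mathbb EX_{jj}\le\beta_j+d+1,\qquad a_j\,\mathbb E(X^{-1})_{jj}\le\beta_j-2\nu+d+1.\tag{5.3}
$$

### 5.2. The hidden gas: proof of Proposition 2.2

On pairs $(G,M)\in\mathbb R^{d\times N}\times\mathbb S^N_{++}$, consider the function
$$
|M|^{\nu-\frac12}\exp\Big(-\frac{\operatorname{tr}M}{2m}-\frac12\operatorname{tr}(GMG^t)-\frac12\operatorname{tr}(AGG^t)\Big).\tag{5.4}
$$
We integrate it in both orders, using the standard Wishart and eigenvalue Jacobians [20].

The integral over $M$ is a Wishart integral with $m=N+2\nu>N-1$ degrees of freedom. Up to a constant, it leaves
$$
|I_d+mGG^t|^{-m/2}\exp\big(-\tfrac12\operatorname{tr}AGG^t\big).
$$
Passing to $Y=GG^t$ contributes $|Y|^{(N-d-1)/2}$, and passing to $X=Y^{-1}$ contributes $|X|^{-d-1}$. Hence $X$ has density proportional to
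$$
\kappa(X)=|X|^{\nu-\frac{d+1}2}\,\Big|I_d+\frac Xm\Big|^{-m/2}\exp\Big(-\frac12\operatorname{tr}AX^{-1}\Big).
$$
In eigenvalue coordinates, the Vandermonde factor is at most $\prod_i(1+x_i)^{d-1}$. Thus $\kappa$ is dominated by a product of functions of the eigenvalues, each decaying like $x^{(d-3-N)/2}$. Since $N>d+3$, the function $\kappa$ is integrable and has finite second moments. In particular, (5.4) can be normalized.

Given $M$, the rows of $G$ are independent $\mathcal N_N(0,(M+\theta_j^2I_N)^{-1})$. Integrating them out leaves
$$
|M|^{\nu-\frac12}\,e^{-\operatorname{tr}M/(2m)}\prod_{j=1}^d|M+\theta_j^2I_N|^{-1/2}.
$$
This depends only on the eigenvalues of $M$, and their ordered logarithms have density (2.1). If $M=O\operatorname{diag}(e^{z_i})O^t$ with $O$ orthogonal, then $GO$ has the independent entries described in the statement, and $(GO)(GO)^t=GG^t$. The proposed matrix therefore has density proportional to $\kappa$.

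The unnormalized MGIG density equals $\kappa e^{-h/2}$, with $h=\operatorname{tr}X-m\ln|I_d+X/m|\ge0$. This proves exactness.

To bound the acceptance probability, let $y=\mathbb E\operatorname{tr}[X^2(I_d+X/m)^{-1}]$ under the proposal. The inequality $\ln(1+t)\ge t/(1+t)$ gives $\mathbb Eh\le y/m$. Put $\gamma=2\nu+d+1$. Identity (5.1) with the field $X^2$ reads
$$
y=\operatorname{tr}A+\gamma\,\mathbb E\operatorname{tr}X .
$$
Now $X=X(I_d+X/m)^{-1}+X^2(I_d+X/m)^{-1}/m$, so the Cauchy–Schwarz inequality gives $\mathbb E\operatorname{tr}X\le\sqrt{dy}+y/m$. Since $m\ge2\gamma$,
$$
\frac y2\le\operatorname{tr}A+\gamma\sqrt{dy}\le\operatorname{tr}A+d\gamma^2+\frac y4 .
$$
Thus $y\le4S$ and $\mathbb Eh\le4S/N$. ∎

### 5.3. Sampling the gas: proof of Proposition 2.3

**Step 1: a piecewise linear potential.** Let $\eta=N^{-2}$. Consider an increasing convex function with limit $0$ at $-\infty$, and take the maximum of $0$ and of its tangents at the points where it equals $\eta,2\eta,\dots,k\eta$. This is a convex minorant. It lies within $\eta$ of the function wherever the latter is at most $k\eta$, because the tangents are increasing.

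Let $\bar e$ be this minorant for the exponential, with $k=6N^4$. It is within $\eta$ of $e^t$ for $e^t\le6N^2$, and its slope is at least $2N^2$ for $e^t\ge2N^2$. Let $\sigma_0$ be the minorant for $\sigma(t)=\ln(1+e^t)$, with $k=N^2$. Since $\sigma(t)=t+\sigma(-t)$, the function $\bar\sigma(t)=\max(\sigma_0(t),\,t+\sigma_0(-t))$ satisfies $\sigma-\eta\le\bar\sigma\le\sigma$ everywhere. It is convex and nondecreasing. Set
$$
\bar U(t)=-\Big(\nu+\frac12\Big)t+\bar e(t-\ln2m)+\frac12\sum_{j=1}^d\big[\ln\theta_j^2+\bar\sigma(t-\ln\theta_j^2)\big].
$$
This is a convex minorant of $U$ with $O(N^4)$ linear pieces. With $t_*=\ln(12mN^2)$, it has the following properties:

- $U-\bar U\le(1+d/2)\eta$ on $(-\infty,t_*]$;
- $\bar U'\ge-(\nu+\frac12)$ everywhere, with equality near $-\infty$;
- $\bar U'\ge2N^2-(\nu+\frac12)$ on $[t_*-1,\infty)$.

In particular, the functions $\psi_l(t)=e^{lt-\bar U(t)}$, for $0\le l\le N-1$, are integrable and satisfy $(\ln\psi_l)'\le m$.

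Let $\bar\Pi$ be the density (2.1) with $\bar U$ in place of $U$. We propose $z\sim\bar\Pi$ and accept with probability $\exp(-\sum_i(U-\bar U)(z_i))$, which produces $\Pi$ exactly. If $z_N>t_*$, translating all particles by $-1$ multiplies $\bar\Pi(z)$ by at least
$$
\exp\Big(2N^2-\frac{N(N-1)}2-N\Big(\nu+\frac12\Big)\Big)=\exp\Big(2N^2-\frac{Nm}2\Big)\ge e^{N^2}.
$$
Hence $\bar\Pi(z_N>t_*)\le e^{-N^2}$, and the acceptance probability is at least
$$
(1-e^{-N^2})\,e^{-(1+d/2)/N}\ge e^{-2d/N}.\tag{5.5}
$$
It remains to sample $\bar\Pi$, which we do from the lowest particle upwards.

**Step 2: the conditional laws are computable.** Fix $z_1<\dots<z_k$ with $0\le k<N$, and let $z_0=-\infty$. For $t\ge z_k$, put
$$
\omega_k(t)=e^{-\bar U(t)}\prod_{i\le k}(e^t-e^{z_i}),\qquad
Z_k(t)=\int_{t<y_1<\dots<y_{N-k}}\ \prod_{i<j}(e^{y_j}-e^{y_i})\prod_i\omega_k(y_i)\,\mathrm dy .
$$
The conditional distribution function and density of $z_{k+1}$ are
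$$
F(t)=1-\frac{Z_k(t)}{Z_k(z_k)},\qquad f(t)=\frac{\omega_k(t)\,Z_{k+1}(t)}{Z_k(z_k)},
$$
where $Z_{k+1}$ is formed with $z_{k+1}=t$, and $Z_N=1$. Both vanish below $z_k$.

The integrand of $Z_k$ is $\det[\varphi_i(y_j)]$, with $\varphi_i(y)=e^{(i-1)y}\omega_k(y)$. By de Bruijn's formula [28], when $N-k$ is even, $Z_k(t)$ is the Pfaffian of the matrix with entries
$$
\iint_{t<y<y'}\big(\varphi_i(y)\varphi_j(y')-\varphi_j(y)\varphi_i(y')\big)\,\mathrm dy\,\mathrm dy' .
$$
When $N-k$ is odd, the matrix is bordered skew-symmetrically by the integrals $\int_t^\infty\varphi_i$. Being positive, $Z_k(t)$ is the square root of the determinant.

Each $\varphi_i$ is an explicit linear combination of $\psi_0,\dots,\psi_{N-1}$. On each linear piece of $\bar U$, the single and ordered double integrals of the $\psi_l$ are elementary. We tabulate them on $(t,\infty)$ for every breakpoint $t$, working from right to left, at total cost $O(N^6)$. After that, one evaluation of $F$ or $f$ costs $O(N^3)$.

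**Step 3: locating the next particle.** We seek $t_0$ with $F(t_0)\in[\frac14,\frac34]$, at a cost that does not depend on the scales $\theta_j$. Let $g_i=\psi_{i-1}/\int\psi_{i-1}$. Since
$$
\prod_{i<j}(e^{z_j}-e^{z_i})=\prod_ie^{(i-1)z_i}\prod_{i<j}(1-e^{z_i-z_j}),
$$
we have
$$
\bar\Pi(z)\le K\prod_{i=1}^Ng_i(z_i),\qquad K=\frac{\prod_i\int\psi_{i-1}}{Z_0(-\infty)}.\tag{5.6}
$$

We claim that $\ln K=O(N^2\ln N)$. Among the permutations of a vector, the increasing one maximizes $\sum_i(i-1)z_i$. The numerator of $K$ is therefore at most $N!$ times the integral of $\prod_i\psi_{i-1}(z_i)$ over ordered vectors. The translation $z_i\mapsto z_i-(N-i)\eta$ sends ordered vectors to ordered vectors with gaps at least $\eta$. It multiplies $\prod_i\psi_{i-1}(z_i)$ by at least $e^{-m/2}$, because $(\ln\psi_l)'\le m$ and the shifts sum to at most $\frac12$. On its image, each factor $1-e^{z_i-z_j}$ is at least $\eta/2$. Hence $K\le N!\,e^{m/2}(2N^2)^{N^2/2}$, which proves the claim.

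Let $\bar\Pi_k$ be the marginal density of the first $k$ particles. Integrating (5.6) gives
$$
f\le K'g_{k+1},\qquad K'=\frac{K\prod_{i\le k}g_i(z_i)}{\bar\Pi_k(z_1,\dots,z_k)} .
$$
We have $K'\ge1$ and $\mathbb EK'\le K$, so $\mathbb E\ln K'\le\ln K$.

Let $\chi$ be the quantile function of $g_{k+1}$, which is explicit because $g_{k+1}$ is piecewise exponential. The function $F\circ\chi$ increases from $0$ to $1$ on $(0,1)$ and is $K'$-Lipschitz. It therefore takes values in $[\frac14,\frac34]$ on an interval of length at least $1/(2K')$. Bisection on $(0,1)$ reaches this interval after $O(1+\ln K')$ evaluations, without knowledge of $K'$. The expected number of evaluations is $O(N^2\ln N)$.

**Step 4: drawing the next particle.** The density $\bar\Pi$ is log-concave, as in Remark 2.1. Marginals of log-concave densities are log-concave [24], so $f$ is log-concave. We use a universal envelope of the kind described in [7, Chap. VII].

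Put $c=f(t_0)$. The function $f\circ F^{-1}$ is nonnegative on $(0,1)$, and it is concave because its derivative is $(\ln f)'\circ F^{-1}$. Hence $\sup f\le4c$. Moreover $f(t_0\pm e/c)\le c/e$, since otherwise $f$ would exceed $c/e$ on an interval of length $e/c$. By log-concavity, $f(t)\le c\,e^{-c|t-t_0|/e}$ whenever $|t-t_0|\ge e/c$. Altogether,
$$
f(t)\le4e\,c\,\exp(-c|t-t_0|/e)\qquad(t\in\mathbb R).
$$
This Laplace envelope has mass $8e^2$, so rejection yields $z_{k+1}$ after $O(1)$ expected evaluations of $f$.

There are $N$ particles, each requiring $O(N^2\ln N)$ expected evaluations of cost $O(N^3)$. Together with (5.5), this proves the proposition. ∎

### 5.4. Eliminating a coordinate: proof of Proposition 2.4

Write $a=a_1$ and $b=b_1$, and let $D_j$, $2\le j\le d$, be the diagonal entries of $D$. Since $a_j\le b_j\le b$,
$$
D_j=\frac{a_j}{a_j+b}\le\min\Big(\frac12,\frac{a_j}b\Big),\qquad \tau\le\frac{d-1}2,\qquad b_j-D_j\ge b_j\Big(1-\frac1b\Big)>0 .
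$$

**Exactness.** In the coordinates (2.2), we have $\mathrm dX=|X'|\,\mathrm dx\,\mathrm dv\,\mathrm dX'$ and $|X|=x|X'|$. Also,
$$
\operatorname{tr}(AX^{-1}+BX)=\frac ax+bx+\operatorname{tr}(A'X'^{-1}+B'X')+v^t\Big(bX'+\frac{A'}x\Big)v .
$$
Thus $v$ has the stated conditional law. Integrating it out, the unnormalized density of $(x,X')$ is
$$
\Big(\frac{2\pi}b\Big)^{\frac{d-1}2}x^{\nu-\frac{d+1}2}e^{-\frac12(a/x+bx)}\ |X'|^{\nu-\frac d2}e^{-\frac12\operatorname{tr}(A'X'^{-1}+B'X')}\ e^{-\frac12\Phi(xX')}.
$$
By the definition of $h$, this equals the product of the two unnormalized proposal densities with
$$
(2\pi/b)^{(d-1)/2}\,e^{-(\Phi(I)+\tau)/2}\,e^{-h/2}.\tag{5.7}
$$

We check that $h\ge0$. For symmetric $E$, expand $|e^{tE}+C|$ in an eigenbasis of $E$. The result is a sum of exponentials in $t$ whose coefficients are principal minors of a positive matrix. Hence $t\mapsto\Phi(e^{tE})$ is convex, and its derivative at $0$ is $-\operatorname{tr}DE$. Taking $E=\ln(xX')$ and using $\ln X'\preceq X'-I$,
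$$
\Phi(xX')\ge\Phi(I)-\tau\ln x-\operatorname{tr}D\ln X'\ge\Phi(I)-\tau\ln x-\operatorname{tr}D(X'-I).
$$

**Acceptance.** The function $\Phi(M)=\ln|I+C^{1/2}M^{-1}C^{1/2}|$ is concave in $M^{-1}$. Its tangent at $I$ gives
$$
h\le\frac1x\operatorname{tr}DX'^{-1}-\tau+\tau\ln x+\operatorname{tr}D(X'-I).\tag{5.8}
$$
Apply (5.3) to $X'$, in dimension $d-1$. The corresponding $\beta_j$ is at most $b_j$, so
$$
(b_j-D_j)\,\mathbb EX'_{jj}\le b_j+d,\qquad a_j\,\mathbb E(X'^{-1})_{jj}\le a_j+d .
$$
It follows that
$$
\mathbb E\operatorname{tr}D(X'-I)\le\frac{d^2-1}{b-1},\qquad \mathbb E\operatorname{tr}DX'^{-1}\le\tau+\frac{d(d-1)}b .
$$

The order $\nu_1$ of $x$ lies between $\nu-\frac{d-1}2$ and $\nu$. By (5.3), $\mathbb E\ln x\le\mathbb Ex-1\le2/b$. Let $y=\mathbb E[1/x]$. Applying (5.2) to $1/x$ and using $2\nu=b-a$,
$$
ay^2\le b+(2-2\nu_1)y\le b+(a-b+d+1)y .
$$
If $y\ge1$, then $ay\le ay^2$, so $(b-d-1)y\le b$. In all cases $y\le1+2(d+1)/b\le2$. Since $x$ and $X'$ are independent, (5.8) gives
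$$
\mathbb Eh\le\frac{d^2-1}b+\frac{2d(d-1)}b+\frac{d-1}b+\frac{2(d^2-1)}b\le\frac{5d^2}b .
$$
The acceptance probability is thus at least $\exp(-3d^2/b)$. ∎

### 5.5. The general setting: proofs of Proposition 2.1 and Corollary 2.1

Reduce to $\nu\ge0$ and to the balanced form, and let $d$ denote the original dimension. As long as the current dimension $k$ is at least $2$ and the current $b_1$ is at least $4d^3$, apply Proposition 2.4. Obtain $X'$ by a recursive call, after rebalancing its diagonal parameters. The sequence of parameters visited is deterministic. If $c_k$ is the expected cost in dimension $k$, then
$$
c_k\le e^{3k^2/(4d^3)}\big(c_{k-1}+O(k^3)\big).
$$
Consequently,
$$
c_d\le e^{3/4}\big(c_{\rm end}+O(d^4)\big),\tag{5.9}
$$
where $c_{\rm end}$ is the expected cost of the terminal problem.

The terminal problem is either scalar or satisfies $\max(2\nu,\theta_1)\le b_1<4d^3$. In the second case $S=O(d^7)$, and we take $N=\lceil4S\rceil$. Propositions 2.2 and 2.3 give $c_{\rm end}=O(N^6\ln N)=O(d^{42}\ln2d)$. This proves Proposition 2.1.

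For the corollary, use the threshold $4d^3/\varepsilon$ and $N=\lceil4S/\varepsilon\rceil$. In each rejection step, the mass of the target equals the mass of the envelope times the acceptance probability. The masses of the envelopes are as follows.

- In an elimination step, the mass is the constant in (5.7) times $\mathcal K_1(\nu_1,a,b)\,\mathcal K_{k-1}(\nu,A',B'-D)$, and $\mathcal K_1$ is a scalar Bessel function up to an elementary factor.
- The mass of $\kappa$ is that of the unnormalized gas times the explicit constants of the Gaussian, Wishart and eigenvalue integrals of Section 5.2. These are products of powers and Gamma values.
- The last envelope has mass $Z_0(-\infty)$, which is computed in Step 2 of Section 5.3.

The acceptance probabilities have product at least $e^{-3\varepsilon/4}e^{-2S/N}e^{-2d/N}\ge e^{-2\varepsilon}$, where the last two factors concern the terminal problem. Replacing them all by $1$ gives the required approximation. ∎

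### 5.6. The large-order setting: proof of Proposition 3.1

Let $\mu=\mathcal{MGIG}_d(\nu,A,B)$ and $\mu_-=\mathcal{MGIG}_d(-\nu,A,B)$. We use the following part of the matrix Matsumoto–Yor property [3, 18]: if $2\nu>d-1$, and $R\sim\mu_-$ and $W\sim\mathcal W_d(2\nu,B^{-1})$ are independent, then $R+W\sim\mu$. Apply it also with $A$ and $B$ exchanged, and use (1.1). For $X\sim\mu$ independent of the Wishart matrices, we find $\Psi_k(X)\sim\mu$ and $H_k(X)\sim\mu_-$.

**The stopping time.** The law of $T$ is invariant under congruence. We may thus assume that $B=\theta_1I$ and that $A\preceq\theta_1I$ is diagonal.

Let $M\sim\mathcal W_d(2\nu,I)$ and $\ell=2\nu-d+1\ge\max(d+1,\nu)$. For a unit vector $v$, Bartlett's decomposition gives $1/(v^tM^{-1}v)\sim\chi^2_\ell$. By Chernoff's bound,
$$
\mathbb P(\chi^2_\ell\le\ell/1000)\le(e/1000)^{\ell/2}\le19^{-\ell}.
$$
The unit sphere has a $\frac14$-net with at most $9^d$ points, and $\|M^{-1}\|$ is at most twice the maximum of $v^tM^{-1}v$ over this net. Hence $M\succeq(\nu/2000)I$, except with probability at most $9^d\,19^{-d-1}\le1/40$.

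Set $\epsilon=\nu/(2000\,\theta_1)$, and call $k$ *good* if $P_k\succeq\epsilon I$ and $Q_k\succeq\epsilon I$. Indices are good independently, each with probability at least $0.95$.

For $X\preceq Y$, call the least $\delta$ such that $Y\preceq e^\delta X$ the *width* of the pair. Inversion preserves width, and adding a positive semidefinite matrix does not increase it. So no $\Psi_k$ increases width. For a good index,
$$
\Psi_k(X)=P_k-\epsilon I+\phi\big((Q_k-\epsilon I+X^{-1})^{-1}\big),\qquad \phi(x)=\epsilon+\frac1{\epsilon+1/x}.
$$
The function $\phi$ is operator monotone, takes values in $[\epsilon,\epsilon+1/\epsilon]$, and satisfies
$$
\frac{x\phi'(x)}{\phi(x)}=\frac1{1+2\epsilon^2+\epsilon/x+\epsilon(1+\epsilon^2)x}\le\frac1{1+2\epsilon}.
$$
Therefore $Y\preceq e^\delta X$ implies $\phi(Y)\preceq\phi(e^\delta X)\preceq e^{\delta/(1+2\epsilon)}\phi(X)$. The first good map applied brings the width down to at most $\ln(1+\epsilon^{-2})$, and each further one divides it by at least $1+2\epsilon$. If at least half of the indices $1,\dots,k$ are good, then
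$$
R_k^+\preceq e^{\delta_k}R_k^-,\qquad \delta_k=(1+2\epsilon)^{1-k/2}\ln(1+\epsilon^{-2}).
$$

For an independent $X\sim\mu$, we have $R_k^-\preceq H_k(X)+W$, and the right-hand side has law $\mu$. By (5.3),
$$
\mathbb E\operatorname{tr}BR_k^-\le\Lambda:=d\,(2\nu+\theta_1+d+1).
$$
When $k$ is a power of two, the inequalities of Hoeffding and Markov give
$$
\mathbb P(T>k)\le e^{-k/3}+(e^{\delta_k}-1)\Lambda .
$$
Summing $k\,\mathbb P(T>k)$ over powers of two, with each probability also bounded by $1$, we obtain
$$
\mathbb ET=O\Big(\Big(1+\frac1\epsilon\Big)\ln\Big(\Lambda\Big(2+\frac1\epsilon\Big)\Big)\Big)=O\Big(\Big(1+\frac{\theta_1}\nu\Big)\ln(2+\nu+\theta_1)\Big).
$$

**The cost.** Suppose that $R_T^-\preceq R\preceq R_T^+$ and that $X-R_T^+$ is positive definite. Since $\nu\ge(d+1)/2$,
$$
\frac{w(X-R)}{w(X-R_T^+)}=\Big(\frac{|X-R|}{|X-R_T^+|}\Big)^{\nu-\frac{d+1}2}e^{-\frac12\operatorname{tr}B(R_T^+-R)}\ge\rho .
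$$
So the acceptance probability in step 3 is well defined, and that step samples the residual density
$$
\frac{w(\cdot-R)-\rho\,w(\cdot-R_T^+)}{1-\rho}.
$$
Step 3 is entered with probability $1-\rho$ and then needs $1/(1-\rho)$ proposals on average. It therefore contributes at most one expected proposal. Since $\rho\ge e^{-1/2}$, the depth of the recursion is dominated by a geometric variable with bounded mean. Recomputing the bounds at $k=1,2,4,\dots,T$ costs $O(d^3T)$. The total expected cost is $O(d^3\,\mathbb ET)$.

**Exactness.** For a law $\zeta$ on the cone, let $\mathcal T\zeta$ be the law of the output when the recursive call is replaced by an independent $X_0\sim\zeta$. Steps 2 and 3 together have conditional density $w(\cdot-H_T(X_0))$. Thus $\mathcal T\zeta$ is the law of $H_T(X_0)+W$.

For bounded measurable $g$, the sequence $\int g(H_k(X))\,\mu(\mathrm dX)$ is a bounded martingale in $k$, because each $\Psi_k$ preserves $\mu$ on average. By optional stopping, $H_T(X_0)\sim\mu_-$ when $X_0\sim\mu$. Hence $\mathcal T\mu=\mu$.

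The law $\mu'$ of the actual output also satisfies $\mathcal T\mu'=\mu'$. With probability at least $e^{-1/2}$, the output does not use $X_0$. Therefore
$$
\|\mu-\mu'\|_{TV}\le(1-e^{-1/2})\,\|\mu-\mu'\|_{TV},
$$
and $\mu'=\mu$.

**The uniform bound.** Use this sampler for the terminal problem of Section 5.5. Elimination does not change the order, so a non-scalar terminal problem satisfies $d\le\nu<2d^3$ and $\theta_1<4d^3$. Then $c_{\rm end}=O(d^5\ln2d)$, and (5.9) completes the proof. ∎

We end with the limits of these results. Proposition 2.1 shows that the whole MGIG family can be sampled exactly in polynomial time, but its exponent is far from practical, and the Pfaffian step would need extended precision on a computer. Our bounds count real operations rather than bits. The algorithm of Section 3 is the one intended for applications, and we have not run numerical experiments with it. Corollary 4.1 makes each update of $\Omega_y$ exact, but says nothing about the mixing time of the surrounding Gibbs sampler. Whether a nearly cubic exact sampler exists for all orders and all parameters remains open.
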